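# Towers of baryon resonances to all orders in $1/N_c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quark excitation and meson-baryon scattering pictures of large $N_c$ baryons are known to give the same degenerate towers at order $N_c^0$. We extend this compatibility to every order in $1/N_c$. Under the usual operator counting, the quark eigenvalues and the resonance poles of an isolated tower obey one and the same expansion in $I$ and $J$. For one excited nonstrange quark its coefficients are all independent. Mass and width relations follow whose corrections start at order $1/N_c^3$. We also settle the three-flavor compatibility problem in the basis of total SU(6) generators, for any orbital angular momentum. The mass operator used so far in that basis is compatible with the scattering picture through order $1/N_c$ only under three conditions, which we derive.

## I. Introduction

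In the limit of many colors ('t Hooft, 1974; Witten, 1979) the ground state baryons form a tower with $I=J$ (Gervais and Sakita, 1984). The structure of its masses is known to all orders (Dashen, Jenkins and Manohar, 1995):

$$M_0(I)=c_1^{\rm gs}N_c+c_3^{\rm gs}\frac{I(I+1)}{N_c}+c_5^{\rm gs}\frac{[I(I+1)]^2}{N_c^3}+\dots \tag{1}$$

Excited baryons are described either as eigenstates of a quark mass operator or as poles of meson-baryon amplitudes. At order $N_c^0$ both pictures give towers labelled by a grand spin $K$ (Pirjol and Yan, 1998; Cohen and Lebed, 2003, 2005). Matagne and Stancu (2015), hereafter MS, reviewed this qualitative compatibility. They noted that it had not been examined for three flavors in their "exact basis", where the generators act on the whole system. Willemyns and Schat (2017) and Willemyns and Scoccola (2018) later included configuration mixing in the second excitation band, still at order $N_c^0$.

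Less is known at higher orders. Truncated operator expansions exist for particular multiplets (Carlson *et al.*, 1999; Goity, Schat and Scoccola, 2003; Pirjol and Schat, 2003). Diakonov, Petrov and Vladimirov (2013) obtained the $1/N_c$ rotational splitting in a mean field theory. Corrections to scattering amplitudes were studied by Cohen *et al.* (2004) and by Kwee and Lebed (2007). To our knowledge, neither an analogue of Eq. (1) for excited towers nor a general comparison of the two pictures beyond order $N_c^0$ has been given.

Here we show that in both pictures

$$\boxed{\,M_K(I,J)=M_0(I)+\sum_{k=0}^{2K}\sum_{d\ge0}m^K_{kd}\left(\frac{x}{N_c}\right)^{k}\left(\frac{y}{N_c^2}\right)^{d}\,} \tag{2}$$

where

$$x=J(J+1)-I(I+1),\qquad y=I(I+1).$$

Each $m^K_{kd}$ is a power series in $1/N_c$, independent of $I$ and $J$. It is real for eigenvalues and complex for poles. All expansions are asymptotic, for $N_c\to\infty$ at fixed $I$, $J$ and quark masses.

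Section II sets up the operator expansion. Equation (2) is derived for quark excitations in Sec. III and for poles in Sec. IV, where the converse is also proved. Section V gives the resulting relations and Sec. VI treats the exact basis. The group theory is collected in two appendices.

## II. Operator expansion for excited baryons

### A. States and mass operator

With color removed, quarks behave as bosons. Let $a_\mu^\dagger$ ($\mu=1,\dots,4$) create a $u$ or $d$ quark in the lowest orbital. We choose these operators to form a real four-vector under SU(2)$_I\times$SU(2)$_J$. All other modes, whether excited, strange or heavy, are created by operators $b^\dagger$.

At fixed strangeness and heavy flavor we choose a finite-dimensional space $V$ of $b$ states. It must be invariant under the spin $\mathbf j$, the isospin $\mathbf t$ and the number $n_b$ of these quarks. A baryon is a state of $V$ completed by $n=N_c-n_b$ quarks of type $a$. Such states obey the Pauli principle exactly, and $V$ may contain several configurations and several excited quarks.

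On this space the mass operator is a finite sum obeying Witten's counting,

$$H=\sum_r N_c^{1-r}H^{(r)}. \tag{3}$$

Here $H^{(r)}$ is a Hermitian, normal ordered $r$-body operator whose coefficients are power series in $1/N_c$. It is *invariant*, a word which will always refer to rotations and isospin. Flavor SU(3) is not assumed.

We suppose that no term contains exactly one operator $b$ or $b^\dagger$. Such terms would couple the ground band linearly to its excitations. They are automatically absent when the number of orbitally excited quarks is fixed.

### B. Rotor representation

The states of $n$ quarks of type $a$ can be represented as functions of a unit four-vector $u$, an idea familiar from the algebraic Skyrme model (Amado, Bijker and Oka, 1987). Their spin $\mathbf S_r$ and isospin $\mathbf T_r$ become first order differential operators on the sphere $S^3$, with $C=\mathbf S_r^2=\mathbf T_r^2=R(R+1)$. Appendix A shows that on $n$-quark states, exactly,

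$$a^\dagger_\mu=\left[n+\tfrac52+2\,{\rm ad}\,C\right]^{1/2}u_\mu,\qquad a_\mu=\left[n+\tfrac32-2\,{\rm ad}\,C\right]^{1/2}u_\mu, \tag{4}$$

where $({\rm ad}\,C)X=[C,X]$.

A baryon is thus a function on $S^3$ with values in $V$. At fixed $(I,J)$ only finitely many $R$ occur, so the bound $2R\le n$ is inactive at large $N_c$. The condition that $n-2R$ be even only decides whether $I$ is integer or half-integer.

We call a series

$$A=\sum_{q\ge0}N_c^{-q/2}A_q \tag{5}$$

*regular* if it has two properties:

1. Each $A_q$ is a differential operator of order at most $q/2$, whose coefficients are matrices on $V$ polynomial in $u$.
2. Each $A_q$ commutes with $(-1)^{n_b}$ for even $q$ and anticommutes with it for odd $q$.

Thus every derivative costs a factor $1/N_c$. Sums and products of regular series are regular.

We now show that **$H-M_0(I)$ is regular.** A commutator with $C$ raises the order of a differential operator by at most one. The binomial expansion of Eq. (4) therefore makes $a/\sqrt{N_c}$ and $a^\dagger/\sqrt{N_c}$ regular. A term of Eq. (3) with $\nu$ operators of type $b$ has $2r-\nu$ of type $a$. It equals $N_c^{1-\nu/2}$ times a matrix on $V$ times a regular series in integer powers. The matrix changes $n_b$ by $\nu$ modulo 2, so the term is regular for $\nu\ge2$.

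The terms with $\nu=0$ are built from the invariants $a^\dagger\!\cdot a=n$ and $(a^\dagger\!\cdot a^\dagger)(a\cdot a)=n(n+2)-4C$. They add up to $N_c\,\phi(n/N_c,C/N_c^2)$, with $\phi$ a polynomial. Setting $M_0(I)=N_c\,\phi(1,y/N_c^2)$, which has the form (1), we find

$$N_c\,\phi(n/N_c,C/N_c^2)-M_0(I)=-n_b\,\phi_1+\frac{C-y}{N_c}\,\phi_2 . \tag{6}$$

Here $\phi_{1,2}$ are polynomials in $n_b/N_c$, $C/N_c^2$ and $y/N_c^2$. The operator $y$ is of second order, but

$$y-C=2\,\mathbf T_r\!\cdot\mathbf t+\mathbf t^2,\qquad x=2\,\mathbf S_r\!\cdot\mathbf j-2\,\mathbf T_r\!\cdot\mathbf t+\mathbf j^2-\mathbf t^2 \tag{7}$$

are of first order. Hence Eq. (6) is regular too.

### C. Grand spin towers

Decompose $V$ into multiplets of $\mathbf K=\mathbf j+\mathbf t$. We need three facts, proved in Appendix B.

(a) Each multiplet $K$ supplies one state for every $(I,J)$ obeying the triangle rule $\delta(IJK)$. These states form a tower.

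(b) The invariant operators of order zero correspond to the matrices on $V$ that commute with $\mathbf K$. In particular, the projector $e$ on one multiplet defines the projector on its tower.

(c) If $D$ is invariant and of order at most $p$, then

$$eDe=\sum_{k\le2K,\ k+2d\le p}\alpha_{kd}\,x^ky^d\,e \tag{8}$$

with constant $\alpha_{kd}$.

By (b) and the geometric series, an invariant regular series with invertible leading term has a regular inverse.

## III. Spectrum in the quark excitation picture

### A. Position of a pole

One argument, using contour integrals as in Kato (1966), serves both pictures. Let $\mathcal A(\omega)$ be an invariant operator, meromorphic in a disk. Suppose that on the boundary it is regular, uniformly in $\omega$. Then

$$Z_0=\oint\frac{d\omega}{2\pi i}\,\mathcal A(\omega),\qquad Z_1=\oint\frac{d\omega}{2\pi i}\,\omega\,\mathcal A(\omega) \tag{9}$$

are invariant and regular. Suppose also that the leading term $Z_0^{(0)}$ does not vanish on some multiplet $K$, and that in each sector $(I,J)$ the disk contains at most one pole, which is simple.

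We may take this multiplet to have definite $(-1)^{n_b}$, and we call its projector $e$. By Schur's lemma there is a matrix $v=ev$, commuting with $\mathbf K$ and $(-1)^{n_b}$, such that $vZ_0^{(0)}e=e$.

Define $z_i=vZ_ie$. These regular series act within the tower and are numbers in each of its sectors. Their terms with odd $q$ vanish, because those terms change $(-1)^{n_b}$. Since $z_0=1+O(1/N_c)$, a pole $\omega_{IJ}$ is present in each sector of the tower at large $N_c$. There $Z_1=\omega_{IJ}Z_0$, so

$$\omega_{IJ}=z_1/z_0 . \tag{10}$$

The quotient is again regular. By Eq. (8), its term of order $N_c^{-p}$ is a combination of $x^ky^d$ with $k\le2K$ and $k+2d\le p$. This is the double sum in Eq. (2).

### B. Mass formula

Let $h$ be the leading term of $H-M_0(I)$, a Hermitian matrix commuting with $\mathbf K$. We call a tower *isolated* if it comes from an eigenspace of $h$ consisting of a single multiplet.

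Take $\mathcal A=[\omega-H+M_0(I)]^{-1}$ and a small disk around the corresponding eigenvalue of $h$. On its boundary $\omega-h$ is invertible, so $\mathcal A$ is regular. At large $N_c$ the disk contains at most one eigenvalue in each sector. Equation (10) then proves Eq. (2) for every isolated tower, with all mixing inside $V$ included.

If several towers are degenerate in $h$, let $\Pi$ project on them. The map $Z_0\Pi$ is a bijection from their span onto the corresponding exact eigenstates. The regular operator $(\Pi Z_0\Pi)^{-1}\Pi Z_1\Pi$ therefore has the eigenvalues $M-M_0$. Applying Eq. (8) to its diagonal elements shows that the *sum* of the masses at given $(I,J)$ is a sum of series (2), one for each tower present.

### C. Mixed symmetric multiplets

Consider one excited quark, labelled $*$, with orbital angular momentum $\ell\ge1$. Let $P_{\alpha\beta}$ exchange the spin and flavor of two quarks, and put $Q=\sum_{\alpha\ne*}P_{\alpha*}$. Then $Q=N_c-1$ in the representation $[N_c]$ and $Q=-1$ in $[N_c-1,1]$. The projector on the latter is

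$$P=1-\frac{1+Q}{N_c}. \tag{11}$$

Since $Q$ is a two-body operator with $\nu\ge2$, $P$ is regular. The preceding results therefore hold within the mixed symmetric multiplet. It suffices to apply them to $P(H-M_0)P+\beta(1-P)$, with a large constant $\beta$.

At leading order $1-P$ projects on a nonstrange excited quark whose spin and isospin are coupled to zero. This leaves $K=\ell-1,\ell,\ell+1$ for an excited $u$ or $d$ quark, and $K=\ell\pm\frac12$ for an excited $s$ quark.

## IV. Comparison with the meson-baryon scattering picture

### A. Resonance poles

Let $V$ now be a finite set of meson partial waves, with $n_b=0$, and let the target belong to the nonstrange ground band. Write the total energy as $M_0(I)+\omega$. We make two assumptions.

**(S1)** To any given order, the amplitude is a finite sum of terms $N_c^{-r}F(\omega)\,O^{(r)}$. Here $O^{(r)}$ is an $r$-body target operator, and $F$ is a matrix on $V$ with an expansion in $1/N_c$.

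**(S2)** This expansion continues uniformly to a circle around a leading order pole of grand spin $K$. Inside the circle the only singularity in each sector $(I,J)$ is at most one simple pole.

The first is the operator expansion from which the $I_t=J_t$ rule and its corrections are derived (Kaplan and Manohar, 1997; Cohen *et al.*, 2004). The second says that the resonance is separated from thresholds and from other resonances.

Using the meson energy instead of $\omega$ changes nothing. The two differ by $M_0(I)-M_0(R)$, which by Eq. (6) is regular and of order $1/N_c$, so Taylor expansion preserves regularity.

By Eq. (4) the amplitude is regular on the circle, and Sec. III.A applies. **The pole positions $M-i\Gamma/2$ obey Eq. (2).** In particular, the widths obey it without the term $M_0$. No narrow width approximation is involved.

### B. Absence of further constraints

Take for $V$ the states of one excited $u$ or $d$ quark, or of one meson partial wave. We first show that, for any invariant $D$ of order at most $p$, quark operators reproduce $N_c^{-p}D$ to any desired order.

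All states of $V$ have the same $(-1)^{2t}$. Invariance under an isospin rotation by $2\pi$ then makes $D$ even in $u$. The three $S_r^i$ span the vector fields on $S^3$, so $D$ is a sum of terms of the form

$$(\text{matrix on }V)\times(\text{even polynomial in }u)\times(\text{at most }p\text{ factors }S_r^i).$$

In $N_c^{-p}D$ replace each pair $u_\mu u_\nu$ by $a^\dagger_\mu a_\nu/N_c$, and average over rotations and isospin. If $D$ is Hermitian, keep the Hermitian part. Each one-body factor acting on the $a$ quarks now carries at least one power of $1/N_c$, as Eq. (3) and (S1) require. The result differs from $N_c^{-p}D$ by a regular series starting at $N_c^{-p-1}$. Repeating the step removes the difference order by order.

In the quark picture, start from three distinct leading masses in the mixed symmetric multiplet. Adding $\alpha N_c^{-p}x^ky^d e$, with $p\ge1$ and $k+2d\le p$, shifts the tower $e$ by this amount at order $N_c^{-p}$. It changes neither the lower orders nor the other towers at that order. All real coefficients in Eq. (2) can therefore be prescribed successively, for the three towers independently.

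In the scattering picture, let $z(x,y)$ be any truncation of the double sum in Eq. (2), with ${\rm Im}\,z<0$ at leading order. The matrix

$$\mathcal S(\omega)=1-e+\frac{\omega-z^*}{\omega-z}\,e \tag{12}$$

is unitary for real $\omega$, satisfies (S1) and (S2), and has its poles at $z$.

Thus, for these towers, **the counting rules of the two pictures allow exactly the same mass patterns at every order.**

## V. Mass and width relations

A combination $\sum w_{IJ}[M_K(I,J)-M_0(I)]$ is $O(N_c^{-p-1})$ for all coefficients in Eq. (2) if and only if

$$\sum w_{IJ}\,x^ky^d=0\qquad(k\le2K,\ \ k+2d\le p). \tag{13}$$

This lists all linear relations with fixed coefficients inside a tower. For example, any $p+1$ members of equal isospin satisfy

$$\sum_{i=0}^{p}\frac{M_K(I,J_i)}{\prod_{j\ne i}[J_i(J_i+1)-J_j(J_j+1)]}=O(N_c^{-p}),\qquad p\ge1. \tag{14}$$

Through order $1/N_c$, Eq. (2) reproduces the rotational dependence found by Diakonov, Petrov and Vladimirov (2013), with the moment of inertia of the ground band. At order $1/N_c^2$ only $x^2$ and $y$ are added, giving four parameters in all.

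A nonstrange tower with $K\ge2$ has two nucleons $N_J$ and four states $\Delta_J$. Exactly two relations therefore survive among them:

$$2\left(N_{K+\frac12}-N_{K-\frac12}\right)=\Delta_{K+\frac32}-\Delta_{K+\frac12}+\Delta_{K-\frac12}-\Delta_{K-\frac32}+O(N_c^{-3}), \tag{15}$$

$$\begin{aligned}&(2K-1)\left[K\Delta_{K+\frac32}-3(K+1)\Delta_{K+\frac12}\right]\\&\qquad=(2K+3)\left[(K+1)\Delta_{K-\frac32}-3K\Delta_{K-\frac12}\right]+O(N_c^{-3}).\end{aligned} \tag{16}$$

For $K=1$ there is one,

$$20\,(N_{3/2}-N_{1/2})=9\Delta_{5/2}-4\Delta_{3/2}-5\Delta_{1/2}+O(N_c^{-3}). \tag{17}$$

Each is verified by inserting $x=(J+\frac12)^2-(I+\frac12)^2$ in Eq. (13). The term $M_0$ drops out because the coefficients at each isospin add to zero.

These relations hold for complex pole positions, with configuration mixing included. The six states needed for $K=2$ have experimental counterparts: $N(1720)$, $N(1680)$, $\Delta(1910)$, $\Delta(1920)$, $\Delta(1905)$ and $\Delta(1950)$.

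As a check, the operator $P\,\boldsymbol\ell\!\cdot\!\mathbf s\,P$ can be diagonalized exactly on nonstrange states. Before projection its eigenvalues are $\ell/2$ and $-(\ell+1)/2$. In each sector $P$ removes at most one state, in which $\langle\boldsymbol\ell\cdot\mathbf s\rangle=[x-\ell(\ell+1)]/2N_c$. The trace then fixes the only new eigenvalue,

$$-\frac12-\frac{x-\ell(\ell+1)}{2N_c}, \tag{18}$$

which has the required form. For $\Delta_{1/2}$ with $\ell=1$ the eigenvalues are $\frac12$ and $-\frac12+\frac{5}{2N_c}$. They agree with the spin-orbit part of the matrix in Eqs. (15)–(17) of Pirjol and Schat (2003).

## VI. Mixed symmetric states in the exact basis

### A. Excited quark operators from total generators

Pirjol and Schat (2008) showed that core + excited quark states reproduce the fully symmetrized ones, and argued that excited quark operators cannot be omitted. These operators can nevertheless be written exactly in terms of total generators.

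Let $\lambda$ be a one-quark spin-flavor matrix and $\Lambda=\sum_\alpha\lambda_\alpha$. In $\sum_{\alpha\ne\beta}\lambda_\alpha P_{\alpha\beta}$, the pairs inside the symmetric core give $(N_c-2)(\Lambda-\lambda_*)$. The other pairs give $\{Q,\lambda_*\}$, which equals $-2\lambda_*$ between mixed symmetric states. On $[N_c-1,1]$ we therefore have

$$P\lambda_*P=\frac1{N_c}\Big[(N_c-2)\Lambda-\sum_{\alpha\ne\beta}\lambda_\alpha P_{\alpha\beta}\Big]. \tag{19}$$

The right-hand side is at most quadratic in the total generators. Every core generator is of the form $\Lambda-\lambda_*$, and $P$ commutes with $\Lambda$. Equation (19) thus converts any core + excited quark operator to the exact basis.

Take $\lambda=s^i$. The sum $s_\alpha^i+s_\beta^i$ vanishes on spin singlets, so $P_{\alpha\beta}$ may be replaced by the flavor exchange $1/N_f+2t^a_\alpha t^a_\beta$. This gives

$$\boldsymbol\ell\cdot\mathbf s=\left(1-\frac1{N_f}+\frac{N_f-2}{N_c}\right)\mathbf L\cdot\mathbf S-\frac{2}{N_c}L^iT^aG^{ia}. \tag{20}$$

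The left-hand side is regular. Neither term on the right is regular by itself, since $\mathbf L\cdot\mathbf S$ contains a derivative at order $N_c^0$. Coefficients in the exact basis must consequently be correlated.

### B. Three flavors at order $N_c^0$

In the SU(3) limit MS use $H=\sum c_iO_i$, with

$$\begin{gathered}O_1=N_c,\quad O_2=\boldsymbol\ell\cdot\mathbf s,\quad O_3=\frac{S^iS^i}{N_c},\quad O_4=\frac1{N_c}\Big[T^aT^a-\frac{N_c(N_c+6)}{12}\Big],\\ O_5=\frac3{N_c}L^iT^aG^{ia},\quad O_6=\frac{15}{N_c}L^{(2)ij}G^{ia}G^{ja},\quad O_7=\frac1{N_c^2}L^iG^{ja}\{S^j,G^{ia}\},\end{gathered}$$

where $L^{(2)ij}$ is the symmetric traceless part of $L^iL^j$. Equation (20) becomes

$$O_5=\left(1+\frac3{2N_c}\right)\mathbf L\cdot\mathbf S-\frac32\,O_2 . \tag{21}$$

In flavor singlets $\mathbf s=\mathbf S$, so $O_5=-(N_c-3)\,\mathbf L\cdot\mathbf S/2N_c$. This reproduces the singlet matrix elements tabulated by MS.

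For the other operators we use the identities of Dashen, Jenkins and Manohar (1995) on the symmetric core of $N_c-1$ quarks. First, $T_c^2=S_c^2+(N_c-1)(N_c+5)/12$. Second, $G_c^{ia}G_c^{ja}$ equals a constant $[N_c^2/16+O(N_c)]\delta^{ij}$ plus an $N_c$-independent quadratic polynomial in $\mathbf S_c$. Its rank two part is that of $\frac13S_c^iS_c^j$. Hence

$$O_6=\frac{30}{N_c}L^{(2)ij}g^{ia}G_c^{ja}+\frac5{N_c}L^{(2)ij}S_c^iS_c^j,\qquad O_7=\frac18\,\mathbf L\cdot\mathbf S+O(1/N_c), \tag{22}$$

with $g^{ia}=s^it^a$. The $1/N_c$ term of $O_7$ contains at most one derivative.

Matrices on $V$ are read off at the point of $S^3$ where the $a$ quarks have spin and isospin coupled to zero (Appendix B). There $G_c^{ia}/N_c\to-\delta^{ia}/4$ for $a\le3$, and $T_c^8/N_c\to1/(2\sqrt3)$. All other components tend to zero. Let $\sigma$ be 1 for a strange excited quark and 0 otherwise, and put $\bar c_2=c_2-\frac32c_5$. Through order $N_c^0$,

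$$H=c_1N_c+\bar c_2\,\boldsymbol\ell\cdot\mathbf s-\frac{c_4}2\,\sigma-\frac{15}2c_6\,L^{(2)ij}s^it^j+\Big(c_5+\frac{c_7}8\Big)\mathbf L\cdot\mathbf S . \tag{23}$$

Consider the nonstrange state with $J=I+\ell+1$. It is alone in its sector, has $K=\ell+1$, and has $\mathbf L\cdot\mathbf S=\ell(I+1)$. The last term of Eq. (23) therefore splits this tower at order $N_c^0$, while the others preserve all towers. Degenerate towers exist if and only if

$$c_5+\frac{c_7}{8}=O(1/N_c). \tag{24}$$

Assume this condition. For a nonstrange excited quark $\mathbf s+\mathbf t$ has magnitude 1, and $\zeta=\mathbf L\cdot(\mathbf s+\mathbf t)$ takes the values $\ell$, $-1$ and $-\ell-1$. Then

$$\boldsymbol\ell\cdot\mathbf s=\frac\zeta2,\qquad 2L^{(2)ij}s^it^j=\zeta^2+\frac\zeta2-\frac23\ell(\ell+1).$$

For a strange excited quark $\mathbf t=0$. Unexcited strange quarks are spectators at this order. The whole spectrum consists of the five masses in Table I.

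**Table I.** Leading masses for $N_f=3$ and any $\ell\ge1$.

| $K$ | $M_K-c_1N_c$ |
|---|---|
| $\ell+1$ | $\frac\ell2\bar c_2-\frac58\ell(2\ell-1)c_6$ |
| $\ell$ | $-\frac12\bar c_2+\frac58(2\ell-1)(2\ell+3)c_6$ |
| $\ell-1$ | $-\frac{\ell+1}2\bar c_2-\frac58(\ell+1)(2\ell+3)c_6$ |
| $\ell+\frac12$ | $\frac\ell2\bar c_2-\frac12c_4$ |
| $\ell-\frac12$ | $-\frac{\ell+1}2\bar c_2-\frac12c_4$ |

For $\ell=1$ the first three rows recover the two-flavor masses of MS. The values of $K$ are those found in the other basis by Cohen and Lebed (2005) for $\ell=1$, and by Willemyns and Scoccola (2018) for $\ell=2$.

### C. Conditions at order $1/N_c$

Given Eq. (24), the only terms through order $1/N_c$ with too many derivatives are

$$\frac1{N_c}\left[(c_3+c_4)\,C+5c_6\,L^{(2)ij}S_r^iS_r^j\right].$$

In the multiplet $K=\ell+1$ the Wigner-Eckart theorem gives $L^{(2)}=\rho K^{(2)}$, with $\rho=\ell(2\ell-1)/[K(2K-1)]$. At the reference point $\mathbf T_r=-\mathbf S_r$, so by Eq. (7) the derivative part of $x$ is $2\mathbf K\cdot\mathbf S_r$. First order perturbation theory then gives

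$$\frac1{N_c}\left\{(c_3+c_4)\,y+5\rho c_6\Big[\frac{x^2}4-\frac{K(K+1)}3\,y\Big]\right\}, \tag{25}$$

up to terms at most linear in $x$.

Equation (2) forbids $x^2/N_c$. So $O_6$, although compatible with the scattering picture at order $N_c^0$, conflicts with it at the next order. Either $c_6=O(1/N_c)$, or the operator must be completed, for example to

$$\tilde O_6=\frac{15}{N_c}L^{(2)ij}\Big(G^{ia}G^{ja}-\frac13S^iS^j\Big), \tag{26}$$

which is regular by Eq. (22). The remaining term in $y/N_c$ must coincide with that of $M_0$:

$$c_3+c_4=c_3^{\rm gs}+O(1/N_c). \tag{27}$$

With $c_1=c_1^{\rm gs}+O(1/N_c)$, Eqs. (24), (26) and (27) are also sufficient, since they make $H-M_0$ regular through order $1/N_c$.

None of these conditions was imposed by MS. Their Fit 1 to the $[\mathbf{70},1^-]$ multiplet has $c_5=-19\pm7$ MeV and $c_7=129\pm33$ MeV, so that $c_5+c_7/8\simeq-3$ MeV. It also has $c_3+c_4=274$ MeV, against $c_3^{\rm gs}\simeq292$ MeV. The agreement is only indicative, because that fit uses $O_6$ and $N_c=3$.

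## VII. Conclusions

Equation (2) is the counterpart, for excited towers, of the all-order ground state mass formula. It makes the compatibility of the quark and scattering pictures quantitative, and it relates masses and widths up to corrections of order $1/N_c^3$. For one excited quark, the two operator bases for mixed symmetric states are exactly equivalent. However, the coefficients of the total generators cannot be counted independently.

The quark result follows from Eq. (3) on a finite configuration space with no linear coupling to the ground band. The result for poles rests on (S1) and (S2), which we have not derived from QCD. It need not be accurate near a threshold, as for $\Lambda(1405)$. For towers degenerate at leading order we have constrained only sums of masses. At $N_c=3$ some tower members are missing, notably among the $\Delta$ states of the $[\mathbf{70},1^-]$. Equations (15) and (16) for the $K=2$ positive parity poles, and lattice spectra at larger $N_c$, offer the most direct tests.

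## Appendix A: Quark operators on the sphere

Put $a^\dagger_\mu=z_\mu$ and $a_\mu=\partial/\partial z_\mu$. The $n$-quark states are spanned by $(z\cdot z)^kY(z)$, where $Y$ is harmonic of degree $l=2R$ and $n=2k+l$. One has

$$\partial\cdot\partial\,(z\cdot z)^kY=4k(k+l+1)(z\cdot z)^{k-1}Y .$$

By Schur's lemma the Fock norm of $Y$ is proportional to its norm on $S^3$ with unit measure. For $Y=(z_1+iz_2)^l$ the squared norms are $2^l\,l!$ and $1/(l+1)$. Therefore

$$\|(z\cdot z)^kY\|^2=W(n,l)\int_{S^3}|Y|^2,\qquad W(n,l)=2^n\,k!\,(k+l+1)! ,$$

and $(z\cdot z)^kY\mapsto\sqrt{W(n,l)}\,Y(u)$ is an isometry.

The matrix elements of $a^\dagger_\mu$ are those of $u_\mu$ multiplied by $[W(n+1,l\pm1)/W(n,l)]^{1/2}$. The ratio equals $n+2R+4$ for $R\to R+\frac12$ and $n-2R+2$ for $R\to R-\frac12$. In these two cases ${\rm ad}\,C$ equals $R+\frac34$ and $-R-\frac14$. Both ratios are therefore $n+\frac52+2\,{\rm ad}\,C$. This proves the first of Eqs. (4), and the second is its adjoint.

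## Appendix B: Invariant operators on a tower

We use the standard description of invariant operators on a homogeneous space (Wallach, 1973). Identify $S^3$ with SU(2). An isospin rotation $g$ and a space rotation $g'$ act by

$$\psi(U)\mapsto\mathcal D(g,g')\,\psi(g^{-1}Ug'),$$

where $\mathcal D$ is the representation on $V$. The action on $S^3$ is transitive. The point $U=1$ is fixed by the subgroup $g=g'$, which is generated on $V$ by $\mathbf K$.

Evaluation at $U=1$ identifies the multiplets $(I,J)$ with the maps $I\otimes J\to V$ that commute with this subgroup. This is Frobenius reciprocity, and it proves (a). An invariant matrix function is fixed by its value at $U=1$, which can be any matrix commuting with $\mathbf K$. This proves (b).

An invariant operator $D$ of order at most $p$ is likewise fixed by its action at $U=1$. The derivative parts of the total isospin generators span the tangent space there. Hence, uniquely,

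$$(D\psi)(1)=\sum_{|\gamma|\le p}B_\gamma\,(I^\gamma\psi)(1),$$

with symmetrized monomials $I^\gamma$ and matrices $B_\gamma$. The sum must be a scalar under the subgroup. Since $e$ commutes with $\mathbf I$, passing to $eDe$ replaces $B_\gamma$ by $eB_\gamma e$.

Matrices on a multiplet $K$ contain each rank $k=0,\dots,2K$ once. Polynomials of degree at most $p$ in a vector contain rank $k$ once for every $d\ge0$ with $k+2d\le p$. The number of independent operators $eDe$ is thus at most the number of terms in Eq. (8).

By Eq. (7), each of those terms is invariant and of order at most $p$. They are linearly independent, because $x$ takes $2K+1$ distinct values at every $I\ge K$ and $y$ takes infinitely many values. They therefore form a basis, which proves (c).
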